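# ALL-ORDER DIAGRAMMATIC EXPANSION OF WIDE CORRELATORS IN TIME DEPENDENT GAUSSIAN ORTHOGONAL AND SYMPLECTIC ENSEMBLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every connected $n$-level correlator of the time dependent Gaussian orthogonal and symplectic ensembles, at every order in $1/N$ and for arbitrary time covariance, as a finite sum of diagrams, and we bound the remainder. In the bulk the expansion parameter is $1/(N\theta)$, where $\theta$ measures the separation in energy and time. The only other error is of order $e^{-cN\eta}$, where $\eta$ is the distance from the real axis. The expansion therefore holds down to the level spacing.

**Introduction**  Wide connected correlators are both universal and explicitly computable, as shown by Ambjørn, Jurkiewicz and Makeenko [1] and by Brézin and Zee [2]. For the orthogonal (GOE) and symplectic (GSE) ensembles with an arbitrary time covariance $K(t)$, Itoi and Sakamoto [3] summed the planar diagrams of the two and three level correlators, extending the GOE calculation of [4]. Their formulas are leading terms. They are singular when times and energies coincide, and the calculation does not say how wide the separation must be.

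Later rigorous work falls into two groups. For several matrices, a macroscopic central limit theorem with general covariance is known [5], and so are expansions to all orders for smooth test functions [6, 7, 8]. In these expansions each power of $1/N$ costs two derivatives, so for resolvents they require $\eta\gg N^{-1/2}$. For a single Wigner matrix one can reach $\eta\ge N^{-1+\epsilon}$. There He and Knowles [9] found the first terms of the two level correlator, with an error governed by the energy separation. Erdős and Kolupaiev [10] obtained bounds and leading terms for higher cumulants.

In this letter we treat all $n$, all orders and all $K$ together. Suppose that the spectral parameters $z_a$ lie in a bounded region over the bulk, that $\eta=\min|{\rm Im}\,z_a|\ge C/N$, and that $K\geq0$. Let $\theta$ be the minimum of $1$ and the numbers
$$1-K(t_a-t_b)+|z_a-z_b|,\qquad z_a,\ z_b\text{ on opposite sides of the real axis}.$$
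We prove that the first $k$ orders of diagrams give the $n$-level correlator with an error at most
$$C^{k+1}k!\,(N\theta)^{2-2n-k}+C(N\eta)^{-n}e^{-cN\eta}.\tag{1}$$
Thus the optimally truncated series is exponentially accurate in $N\eta$. At fixed times with $K(t_a-t_b)<1$ for $a\ne b$, the error is $O(N^{2-2n-k})$ already for $\eta\ge C_k\log N/N$. The general statement, eq. (9), also covers the spectral edges and negative $K$.

We use the characteristic flow, as applied to resolvents in [11] and to their products and moments in [12, 10]. Resolvents at different times do not commute, so the flow generates products of unbounded length. The main work is to control these products with exponential constants and without logarithmic losses.

**Gaussian orthogonal ensemble**  Let $H(t)$ be a centered Gaussian process of real symmetric $N\times N$ matrices with
$$\langle H_{ij}(t)H_{kl}(t')\rangle=\frac1N(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl})K(t-t'),\qquad K(0)=1.\tag{2}$$
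Here $K$ is any positive definite function. Fix times $t_a$ and points $z_a\notin\mathbb R$ for $a=1,\dots,n$, and put $K_{ab}=K(t_a-t_b)$. With ${\rm tr}$ the normalized trace, the $n$-level correlator is
$$G_n=\Big\langle\prod_{a=1}^n{\rm tr}\frac1{z_a-H(t_a)}\Big\rangle_c .\tag{3}$$
The dressed line $g_a$ is the root of $z_a=g_a+1/g_a$ with $|g_a|<1$. We write
$$X_{ab}=K_{ab}\,g_ag_b,\qquad x_{ab}=\frac{X_{ab}}{1-X_{ab}}.\tag{4}$$

A diagram has $n$ labelled vertices, and vertex $a$ has $m_a\geq1$ cyclically numbered legs. The legs are paired into twisted or untwisted ribbons so that the result is connected. Write its Euler characteristic as $2-j$. Expanding (3) in $1/z_a$ and using Wick's theorem gives the formal series $\sum_jN^{2-2n-j}W_{n,j}$. Here $W_{1,0}=g_1$, and otherwise
$$W_{n,j}=(-1)^n\partial_{z_1}\cdots\partial_{z_n}F_{n,j},\qquad F_{n,j}=\sum_{\rm diagrams}\ \prod_a\frac{z_a^{-m_a}}{m_a}\prod_{{\rm ribbons}\ ab}K_{ab}.\tag{5}$$
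The factors $1/m_a$ remove the choice of a first leg, so $F_{n,j}$ counts unrooted diagrams with their symmetry factors.

We reduce this sum in two standard steps (compare [2, 13]). First remove faces with one corner until none remains. The original diagrams are recovered by inserting a planar rainbow in each corner, which replaces $1/z_a$ by $g_a$. Each remaining ribbon then carries $X_{ab}$.

Next, faces with two corners group the ribbons into parallel bundles. If a bundle closes into a ring, it is the whole diagram and $(n,j)$ is $(2,0)$ or $(1,1)$. A ring of $r$ ribbons has weight $2X_{12}^r/r$ or $X_{11}^r/2r$ respectively, so
$$F_{2,0}=-2\log(1-X_{12}),\qquad F_{1,1}=-\tfrac12\log(1-X_{11}).\tag{6}$$
In all other cases each bundle collapses to one ribbon, and summing over its thickness gives
$$F_{n,j}=\sum_{\rm reduced\ diagrams}\ \prod_a\frac1{m_a}\prod_{{\rm ribbons}\ ab}x_{ab}.\tag{7}$$
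A diagram is *reduced* if every face has at least three corners. By Euler's formula it has at most $3(n-2+j)$ ribbons, so the sum is finite.

The range of validity of the series is described by
$$\rho=\min_a|{\rm Im}\,g_a|,\qquad\delta=\min_a(1-|g_a|^2),\qquad\theta=\min_{a,b}|1-X_{ab}|,\tag{8}$$
which satisfy $0<\delta\le\theta\le2$.

**Theorem.** *There are $C,c>0$ depending only on $n$ such that, if $N\rho^2\delta\ge1$, then for every $k\ge0$ with $n+k\ge2$,*
$$\Big|G_n-\sum_{j<k}N^{2-2n-j}W_{n,j}\Big|\le\frac{C^{k+1}k!}{(N\rho\theta)^n(N\rho^2\theta)^{n-2+k}}+\frac{C\,e^{-cN\rho^2\delta}}{(N\rho\delta)^n}.\tag{9}$$

In the bulk, $\rho\asymp1$ and $\delta\asymp\eta$. For $K_{ab}\ge0$ we have $|1-X_{ab}|\asymp1-K_{ab}+|1-g_ag_b|$. The last term is of order one if $z_a,z_b$ are on the same side of the axis. Otherwise it is of order $|z_a-z_b|$, because $z_a-z_b=(g_a-g_b)(1-1/g_ag_b)$. Hence (9) implies (1).

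The next four parts prove the theorem. Constants may change from line to line, and $\|\cdot\|_q$ is the $L^q$ norm. We use the standard Gaussian bound $\langle\|H\|^q\rangle^{1/q}\le C(1+\sqrt{q/N})$.

**Planar products of resolvents**  Let $H_a(s)$, $0\le s\le1$, be matrix Brownian motions with covariance (2), with $K$ replaced by $sK_{ab}$. Then $(H_a(1))_a$ has the law of $(H(t_a))_a$. Let $h_a$ be a semicircular family with covariance $K_{ab}$ and trace $\varphi$. Define
$$z_a(s)=\frac1{g_a}+sg_a,\qquad R_a=\frac1{z_a(s)-H_a(s)},\qquad r_a=\frac1{z_a(s)-\sqrt s\,h_a}.$$
Then $\varphi(r_a)=g_a$, and
$$|{\rm Im}\,z_a(s)|=|{\rm Im}\,g_a|\,(|g_a|^{-2}-s),\qquad\varphi(r_a^*r_a)=(|g_a|^{-2}-s)^{-1}.$$

We call the indices $a$ *letters*. A *path* $\pi=a_0\cdots a_l$ has $l$ *links*. Put $m_s(\pi)=\varphi(r_{a_0}\cdots r_{a_l})$, which is invariant under rotation and reversal. Our running scale is
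$$D_s=\rho(\theta+1-s).$$

Take any finite list of letters $a_i$ and a matrix $Z={\rm diag}(z_{a_i}(s))-Y$ with $Y$ small. Set $\mathbf r=(Z-\sqrt s\,{\rm diag}(h_{a_i}))^{-1}$ and $\mathbf G=({\rm id}\otimes\varphi)\mathbf r$. The matrix Dyson equation [14] states that
$$Z=\mathbf G^{-1}+s\,K\circ\mathbf G,\qquad(K\circ Q)_{ij}=K_{a_ia_j}Q_{ij}.\tag{10}$$
With $\mathbf g={\rm diag}(g_{a_i})$, the difference $\mathbf G-\mathbf g$ is the sum over index paths of $m_s(\pi)$ times the product of the entries of $Y$ along the path.

Since $|X_{ab}|<1$, the map $\mathbf G\mapsto Z$ in (10) is invertible near $\mathbf g$. Therefore $\mathbf G$ is constant along the characteristic
$$Y_u=Y_s+(s-u)K\circ(\mathbf G-\mathbf g),\qquad 0\le u\le s.$$
The coefficient of a path in $Y_u$ is
$$p_{u,s}(\pi)=\delta_{l,1}+(s-u)K_{a_0a_l}\,m_s(\pi).\tag{11}$$
Comparing coefficients gives, for $u\le u'\le s$,
$$m_s(\pi)=\sum m_u(\pi')\prod_ip_{u,s}(\pi_i),\qquad p_{u,s}(\pi)=\sum p_{u,u'}(\pi')\prod_ip_{u',s}(\pi_i).\tag{12}$$
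The sums run over all cuts of $\pi$ into consecutive paths $\pi_1,\dots,\pi_r$, and $\pi'$ is the path formed by their endpoints. We regard $p$ as the weight for deleting the interior letters of a path.

We need the following tree estimate for nonnegative numbers $\beta_l$ and $C\geq1$:
$$\beta_1\le C,\quad\beta_l\le\sum_{r\ge2}C^r\!\!\sum_{l_1+\dots+l_r=l}\!\!\beta_{l_1}\cdots\beta_{l_r}\ \ (l\geq2)\quad\Longrightarrow\quad\beta_l\le(6C^3)^l.\tag{13}$$
Indeed, iteration gives a sum over plane trees with $l$ leaves and no unary vertex. There are at most $6^l$ such trees, each with fewer than $2l$ edges.

We claim that, for $l\ge1$,
$$|m_s(\pi)|\le C^l\rho D_s^{-l},\qquad|p_{u,s}(\pi)|\le C^lD_uD_s^{-l}.\tag{14}$$
The second bound follows from the first, because $D_u=D_s+\rho(s-u)$.

For $s\le s_*=1-\theta/2$ we have $\|r_a\|\le3/D_s$ and $\varphi(r_a^*r_a)\le3\rho/D_s$, so Hölder's inequality proves the first bound. For $s>s_*$ we have $\rho\theta\le D_s\le\frac32\rho\theta$ and $|1-sX_{ab}|\ge\theta/2$. The case $l=1$ follows from $m_s(ab)=g_ag_b/(1-sX_{ab})$, which is (12) with $u=0$.

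For $l\ge2$ use (12) with $u=s_*$ and move the term $r=1$ to the left. This multiplies $m_s(\pi)$ by $(1-sX_{a_0a_l})/(1-s_*X_{a_0a_l})$, whose modulus is at least $1/2$. Hence $\beta_l=1+\max_\pi|m_s(\pi)|(\rho\theta)^l/\rho$ satisfies the hypothesis of (13). This proves (14).

**Gaussian fluctuations**  A *word* $w=a_1\cdots a_m$ is a cyclic sequence of letters, with $|w|=m$ letters and $m$ links. Its fluctuation is
$$\Lambda_s(w)={\rm Tr}(R_{a_1}\cdots R_{a_m})-Nm_s(w),\qquad\Lambda_0=0.$$
For $i\ne j$ let $w_{ij}$ be the arc $a_i\cdots a_j$. Let $w_{ii}$ be the full circuit from $a_i$ back to $a_i$, and let a tilde denote reversal. Splitting, twisting and joining are defined by
$$\begin{aligned}S(w)&=\sum_{i<j}K_{a_ia_j}\Lambda(w_{ij})\Lambda(w_{ji})+\sum_i\Lambda(a_i)\Lambda(w_{ii}),\\ Tw&=\sum_{i<j}K_{a_ia_j}\,w_{ij}\tilde w_{ji}+\sum_iw_{ii}\,a_i,\\ J(w,w')&=\sum_{i,j}K_{a_ia'_j}\,(w_{ii}w'_{jj}+w_{ii}\tilde w'_{jj}).\end{aligned}\tag{15}$$
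Each operation increases the total length by two. All functions of words are extended linearly.

Let $P_{u,s}w$ be the sum over nonempty sets of retained letters of $w$. Each term is the retained word, weighted by $p_{u,s}$ for every path between consecutive retained letters. By (12), $P_{u,s}=P_{u,u'}P_{u',s}$. By (14),
$$P_{u,s}w=\sum_{|v|\le|w|}c_v\,v,\qquad\sum_v|c_v|D_u^{-|v|}\le C^{|w|}D_s^{-|w|}.\tag{16}$$

Itô's formula gives $dR_a=R_a\,dH_a\,R_a+({\rm tr}R_a-g_a)R_a^2\,ds+N^{-1}R_a^3\,ds$. Differentiating (12) gives $\partial_sm_s(w)=\sum_{i<j}K_{a_ia_j}m_s(w_{ij})m_s(w_{ji})$. Combining these with (2), we obtain
$$\begin{aligned}d\Lambda_s(w)&=dV_s(w)+\big[\Lambda_s(\dot P_sw)+m_s(Tw)+N^{-1}\big(S(w)+\Lambda_s(Tw)\big)\big]ds,\\ d[V(w),V(w')]_s&=\big[m_s(J(w,w'))+N^{-1}\Lambda_s(J(w,w'))\big]ds.\end{aligned}\tag{17}$$
Here $V$ is a martingale and $\dot P_s=-\partial_uP_{u,s}|_{u=s}$. Without the terms in $N^{-1}$, (17) defines a linear Gaussian process with mean and covariance
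$$\mu_s(w)=\int_0^sm_u(TP_{u,s}w)\,du,\qquad\Gamma_s(w,w')=\int_0^sm_u\big(J(P_{u,s}w,P_{u,s}w')\big)\,du.$$

Estimating the integrands by (14) would lose a factor $\log(1/\theta)$. We show instead that
$$|\mu_s(w)|\le C^{|w|}D_s^{-|w|},\qquad|\Gamma_s(w,w')|\le C^{|w|+|w'|}D_s^{-|w|-|w'|}.\tag{18}$$

Use the letters of $w$ as the list in (10). Let $Y_s$ be the cyclic shift matrix with entries $(Y_s)_{i,i+1}=\zeta_i$, where $|\zeta_i|\le\epsilon D_s$ and $\epsilon$ is a small absolute constant. By (14), the absolute row and column sums of $\mathbf G-\mathbf g$ are at most $C\epsilon\rho$. Those of $Y_u$ are therefore at most $C\epsilon D_u$. All our series thus converge for $0\le u\le s$, and their identities hold throughout this polydisc.

When $-\log\det(Z_u-{\rm diag}\,H_{a_i}(u))$ is expanded in words, the coefficient of $\zeta_1\cdots\zeta_m$ is $P_{u,s}w$. Make the same construction, with primes, for $w'$. On rectangular matrices $Q$ define
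$$\mathcal KQ=K\circ Q,\qquad\mathcal GQ=\mathbf GQ\mathbf G',\qquad\mathcal M_uQ=({\rm id}\otimes\varphi)(\mathbf r_uQ\mathbf r'_u).$$
Applying (10) to a block triangular matrix with diagonal blocks $Z_u,Z'_u$ gives $(1-u\mathcal{GK})\mathcal M_u=\mathcal G$. Since $\mathcal G$ is invertible, $1-u\lambda\ne0$ for every eigenvalue $\lambda$ of $\mathcal{GK}$ and every $u\in[0,s]$.

The untwisted joining of the two logarithms is
$$\sum_{i,j}K_{a_ia'_j}\,\varphi(\mathbf r_{ii}\mathbf r'_{jj})={\rm Tr}(\mathcal{KM}_u)=\sum_\lambda\frac\lambda{1-u\lambda},$$
up to terms independent of $\zeta$ or of $\zeta'$. Its integral over $u$ is $-\sum_\lambda\log(1-s\lambda)$. Related formulas for block Gaussian matrices appear in [15].

Each $1-u\lambda$ moves along a segment which avoids the origin. The imaginary part of the integral is therefore at most $\pi|w||w'|$ on the whole polydisc. Cauchy's estimate bounds every nonconstant Taylor coefficient by twice the supremum of the imaginary part, times the appropriate power of $(\epsilon D_s)^{-1}$. The coefficient of $\prod\zeta_i\prod\zeta'_j$ is the untwisted part of $\Gamma_s$. The twisted part is obtained by reversing $w'$. This proves the second bound in (18).

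For $\mu_s$ take $Z'_u=Z_u^T$, so that $\mathbf G'=\mathbf G^T$. Up to a constant, the twist of the logarithm is
$$\tfrac12\sum_{i,j}K_{a_ia_j}\,\varphi(\mathbf r_{ij}\mathbf r'_{ij})=\tfrac12{\rm Tr}(\mathcal{KM}_u\mathcal T),$$
where $\mathcal TQ=Q^T$. The map $\mathcal T$ commutes with $\mathcal G$ and $\mathcal K$. The integral is thus $-\frac12\sum\pm\log(1-s\lambda)$, with opposite signs for symmetric and antisymmetric $Q$. The same argument applies.

**Fluctuations at finite $N$**  In this part we add the conjugate letters $\bar a$, which carry $H_a$ and $\bar z_a$. For the enlarged alphabet $\theta=\delta$, so $D_s=\rho(\delta+1-s)\le|{\rm Im}\,z_a(s)|$. Put $M_s=N\rho D_s\ge1$. We prove that, for all words and all $q\ge1$,
$$\|\Lambda_s(w)\|_q\le C^{|w|}\sqrt q\;D_s^{-|w|}.\tag{19}$$
For fixed length this is the averaged multi-resolvent local law, known for Wigner matrices up to a factor $N^\epsilon$ [16]. We need it without that factor and for all lengths.

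For one letter we use a loop equation, in the spirit of [17]. Put $f={\rm tr}R_a-g_a$. Then
$$z_a(s)\,{\rm tr}R_a-1-s({\rm tr}R_a)^2=f\,(1/g_a-s\,{\rm tr}R_a).$$
The imaginary part of the last factor has a fixed sign. Its modulus is $\omega=\omega_0+s|{\rm Im\,tr}R_a|$, where $\omega_0=|{\rm Im}\,g_a|/|g_a|^2\ge\rho$.

For integer $q$, integrate by parts in $\langle f^{q-1}\bar f^q\,{\rm tr}(H_aR_a)\rangle$ and take imaginary parts. Using ${\rm tr}R_a^*R_a=|{\rm Im\,tr}R_a|/|{\rm Im}\,z_a(s)|$, we get
$$\langle\omega|f|^{2q}\rangle\le\big\langle\omega\,(\gamma|f|^{2q-1}+4q\gamma^2|f|^{2q-2})\big\rangle,\qquad\gamma=\frac1{ND_s}\le\omega_0.$$
Hölder's inequality with weight $\omega$ gives $\langle\omega|f|^{2q}\rangle\le(9q\gamma^2)^q\langle\omega\rangle$. Since $\omega_0\le\omega\le2\omega_0+|f|$, the case $q=1$ shows that $\langle\omega\rangle\le C\omega_0$. This proves (19) for one letter.

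For longer words, Hölder's inequality gives the crude bound
$$D_s^{|w|}|\Lambda_s(w)|\le B_s:=2M_s+D_s\max_a|\Lambda_s(a)|,\qquad\|B_s\|_q\le C(M_s+\sqrt q).\tag{20}$$
To improve it, fix a large constant $A$ and define
$$\Xi_s=\sup_w\,(D_s/A)^{|w|}|\Lambda_s(w)|\le B_s,\qquad d\sigma_s=\frac{(\Xi_sB_s)^{1/2}}{ND_s^2}\,ds,\qquad I_s=\int_0^s\Xi_u\,d\sigma_u,$$
with $\sigma_0=0$.

Solve (17) by variation of constants with $P_{u,s}$. In the terms of order $N^{-1}$, bound $D_u^{|v|}|\Lambda_u(v)|$ by $(A^{|v|}\Xi_u)^\kappa B_u^{1-\kappa}$. We take $\kappa=3/4$ for splitting, and $\kappa=1/2$ for twisting and joining. With (16) and (18), this gives for $|w|=m$
$$D_s^m|\Lambda_s(w)|\le D_s^m\Big|\int_0^sdV_u(P_{u,s}w)\Big|+C_0^mA^{3m/4+2}(1+\sigma_s+I_s),\tag{21}$$
where $C_0$ does not depend on $A$.

Up to any time $u\le s$, the bracket of this stochastic integral with its conjugate is at most $D_s^{-2m}C_0^{2m}A^{m+1}(1+\sigma_u)$. Here we used that its deterministic part has a nonnegative integrand, being the large $N$ limit of brackets, and so is bounded by $\Gamma_s(w,\bar w)$.

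Choose $A=(4nC_0)^4$, and let $\hat s$ be the first time at which $\sigma=1$. Set
$$U_s=1+\sum_w(D_s/A)^{|w|}\Big|\int_0^{s\wedge\hat s}dV_u(P_{u,s}w)\Big|.$$
There are at most $(2n)^m$ words of length $m$, so the Burkholder inequality gives $\|U_s\|_q\le C\sqrt q$.

For $s\le\hat s$, (21) gives $\Xi_s\le C(U_s+I_s)$. By Young's inequality,
$$dI_s\le C\,\frac{U_s^{3/2}B_s^{1/2}}{ND_s^2}\,ds+CI_s\,d\sigma_s.$$
Since $\sigma_s\le1$, Gronwall's inequality bounds $I_s$ by a constant times the integral of the first term.

Now note that $\int_0^sM_u^{1/2}(ND_u^2)^{-1}du\le2M_s^{-1/2}$. For $q\le4M_s^2$, Minkowski's inequality and (20) give $\|I_{s\wedge\hat s}\|_q\le Cq^{3/4}M_s^{-1/2}\le C\sqrt q$. Hence $\|\Xi_s1_{s\le\hat s}\|_q\le C\sqrt q$ in this range.

For $q\le M_s^2$ the same integral then gives $\|\sigma_{s\wedge\hat s}\|_{4q}\le Cq^{1/4}M_s^{-1/2}$. By Markov's inequality,
$$\|\Xi_s1_{s>\hat s}\|_q\le\|B_s\|_{2q}\,\mathbb P(\hat s<s)^{1/2q}\le CM_s\,\big(q^{1/4}M_s^{-1/2}\big)^2=C\sqrt q.$$
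For $q>M_s^2$, (20) is already enough. This proves (19).

**Expansion to all orders**  On polynomials in the $\Lambda(w)$, the generator of (17) is that of the Gaussian process plus $N^{-1}\mathcal L$. The operator $\mathcal L$ splits or twists one factor, or joins two factors, according to (15). The Gaussian evolution $\mathcal E_{u,s}$ replaces each $\Lambda(w)$ by $\Lambda(P_{u,s}w)$ plus Gaussian noise, and averages over the noise.

Let $\Phi=\prod_i\Lambda(w_i)$ have total length $L$. From now on constants may depend on $L$. Iterating Duhamel's formula gives
$$\langle\Phi(\Lambda_1)\rangle=\sum_{j<k}N^{-j}c_j+N^{-k}\!\int\langle\Phi_k(\Lambda_{s_k})\rangle,\qquad c_j=\int(\mathcal E_{0,s_j}\Phi_j)(0).\tag{22}$$
Here $\Phi_0=\Phi$, $s_0=1$ and $\Phi_j=\mathcal L\,\mathcal E_{s_j,s_{j-1}}\Phi_{j-1}$, and the integrals run over $1\ge s_1\ge s_2\ge\dots\ge0$. We show that both integrands of order $k$ are bounded by
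$$C^{k+1}(k!)^2\,D_1^{-L}\prod_{i=1}^kD_{s_i}^{-2}.\tag{23}$$
For the coefficient we use the original alphabet and the scale $\theta$. For the remainder we use the scale $\delta$, as (19) requires.

Applying (16) after every step would cost $C^{k^2}$. We avoid this by summing over all deletions at once.

Each term of $\mathcal L$ is a *move*. It picks two letters, possibly the same one, duplicates them, and reconnects the words by two new links. All old links stay intact. A move acts only on surviving letters, so it can equally be performed on the words from which nothing has been deleted. Each term in (22) therefore determines a *history*, that is, a sequence of $k$ moves applied to $\Phi$ without deletions.

Fix a history. It ends with $q\le L+k$ words of total length $L+2k$. Each of their links $e$ has a birth time $b(e)$, equal to $1$ for an original link and to $s_i$ for a link made by the $i$th move. The expansion proceeds towards smaller $s$.

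The only constraint on deletions is that a letter needed by a later move must survive. Equivalently, a letter of a final word may be deleted only after both its links have been born, and only final words may be replaced by noise. Every contracted path lies inside one final word. The sum over deletions therefore factorizes over the final words.

For a path $\pi$ in a final word, let $\alpha_u(\pi)$ be the total weight of the deletions which have turned it into one link at time $u$. Let $b\ge u$ be the smallest birth time in $\pi$. No constraint acts inside $\pi$ between $b$ and $u$, so (12) gives
$$\alpha_u(\pi)=\sum p_{u,b}(\pi')\prod_i\alpha_b(\pi_i).$$
The sum is over cuts in which each link born at $b$ is a piece by itself, with $\alpha_b=1$. If $\pi$ has more than one link, there are thus at least two pieces. By (14) and (13), for a path with $l$ links,
$$|\alpha_u(\pi)|\le C^lD_u\prod_{e\in\pi}D_{b(e)}^{-1}.\tag{24}$$

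In the same way, a final word $v$ with smallest birth time $b$ contributes at most $2^{|v|}$ terms $\prod_i\alpha_b(\pi_i)\,\hat\Lambda_b(v')$. Here $v'$ is the word of endpoints of the pieces. The process $\hat\Lambda$ equals $\Lambda$ up to a time $u$ and follows the Gaussian evolution afterwards. We have $u=0$ for the coefficient and $u=s_k$ for the remainder.

Thus $\hat\Lambda_b(v')$ is $\Lambda_u(P_{u,b}v')$ plus an independent Gaussian variable with mean $\mu_b(v')-\mu_u(P_{u,b}v')$. Two such Gaussian variables at times $b\geq b'$ have covariance
$$\Gamma_{b'}(P_{b',b}v',v'')-\Gamma_u(P_{u,b}v',P_{u,b'}v'').$$
By Wick's theorem, Hölder's inequality, (16), (18) and (19), the expectation of the $q$ factors is at most $(C\sqrt q)^q\prod C^{|v'|}D_b^{-|v'|}$. For the coefficient, $\Lambda_0=0$ and (19) is not needed.

These powers of $D_b$ cancel those supplied by (24). With $d=L+k$, one history therefore contributes at most
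$$C^{k+1}d^{\,q}\,D_1^{-L}\prod_iD_{s_i}^{-2}.$$

The sum of $d^{\,q}$ over histories is $\mathcal L^k\Phi$, evaluated at $K\equiv1$ and $\Lambda\equiv d$. Let $\mathsf B_s$ be a $d\times d$ symmetric Brownian matrix with covariance $s(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl})$. Its generator acts on the formal series ${\rm Tr}(1-\mathsf B)^{-|w|}$ exactly as $\mathcal L$ does with $K\equiv1$. The sum over histories is thus $k!$ times the coefficient of $s^k$ in $\langle\prod_i{\rm Tr}(1-\mathsf B_s)^{-|w_i|}\rangle$. It is at most
$$k!\,2^{2k+L}d^L\langle\|\mathsf B_1\|^{2k}\rangle\le C^{k+1}(k!)^2.$$
This proves (23).

Time ordering supplies a factor $1/k!$, and $\int_0^1D_s^{-2}ds\le1/(\rho^2\theta)$. Consequently
$$|c_j|\le\frac{C^{j+1}j!}{(\rho\theta)^L(\rho^2\theta)^j},\qquad\Big|\langle\Phi(\Lambda_1)\rangle-\sum_{j<k}\frac{c_j}{N^j}\Big|\le\frac{C^{k+1}k!}{(\rho\delta)^L(N\rho^2\delta)^k}.\tag{25}$$
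This holds for traces of arbitrary products of resolvents at different times. Such bounds are preserved under multiplication, since $\sum_jj!(k-j)!\le3\,k!$. They therefore hold with $L=n$ for the cumulant of $\Lambda_1(1),\dots,\Lambda_1(n)$, which is $N^n(G_n-\delta_{n,1}g_1)$.

We now identify its coefficients with the diagrams. Take all $|{\rm Im}\,z_a|$ large and expand each resolvent in $H/z_a$ up to degree $N/n$. The error is exponentially small in $N$. For $K\equiv1$ and matrix size $m$, the diagrams with prescribed numbers of legs, $m$ in total, have nonnegative weights and sum to at most $\langle\|H\|^m\rangle\le C^m$. Hence for $m\le N$ those with $j\ge k$ contribute at most $C^m(m/N)^{2n-2+k}\prod_a|z_a|^{-m_a-1}$. This is summable, so (5) is the asymptotic expansion of $G_n$ in this region.

Both sets of coefficients are analytic on $(\mathbb C\setminus\mathbb R)^n$, and every component meets this region. Hence $c_{n-2+j}=W_{n,j}$ everywhere, apart from the subtracted term $g_1$, and the lower coefficients vanish.

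Finally, truncate (25) at $k_*=\lfloor c'N\rho^2\delta\rfloor$, with $c'$ small. The remainder is at most $C(\rho\delta)^{-n}e^{-cN\rho^2\delta}$. It remains to bound the terms with index between $k_*$ and $n-2+k$. The sequence $(2C)^jj!\,(N\rho^2\theta)^{-j}$ is logarithmically convex, so their sum is controlled by its two end values. The value at $k_*$ is exponentially small, because $\theta\ge\delta$. The other value gives the first term of (9). The theorem is proved.

**Gaussian symplectic ensemble**  Let $\mathsf U(t)$ be a GUE process of size $2N$ with covariance $\delta_{il}\delta_{jk}K(t-t')/2N$. Put $Q^D=\Omega Q^T\Omega^{-1}$, where $\Omega$ is the standard symplectic matrix. The GSE process is $H=(\mathsf U+\mathsf U^D)/\sqrt2$. Let ${\rm tr}$ be the trace divided by $2N$, and set $\nu=-2N$. For fixed matrices $Q,Q'$ the contractions are
$$\begin{aligned}\big\langle{\rm tr}\big(QH(t_a)Q'H(t_b)\big)\big\rangle&=K_{ab}\big[{\rm tr}Q\,{\rm tr}Q'+\nu^{-1}{\rm tr}(QQ'^D)\big],\\ \big\langle{\rm tr}\big(QH(t_a)\big)\,{\rm tr}\big(Q'H(t_b)\big)\big\rangle&=K_{ab}\,\nu^{-2}\big[{\rm tr}(QQ')+{\rm tr}(QQ'^D)\big].\end{aligned}\tag{26}$$
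These are the GOE rules with $N$ replaced by $\nu$ and transposition by $D$, which is the duality of [18].

Resolvents are self-dual, and $D$ reverses their products. If we read ${\rm Tr}$ as $\nu\,{\rm tr}$, the diagram sum, the loop equation and (17) all hold with $\nu$ in place of $N$. The estimates involve only $|\nu|$ and the positivity of ${\rm tr}$. We conclude that **the theorem holds for the GSE with the series**
$$\sum_j(-2N)^{2-2n-j}\,W_{n,j},\tag{27}$$
with the same functions $W_{n,j}$. For the unitary ensemble one keeps $N$ and omits every twisted term.

**Three and four level correlators**  Planar diagrams arise from untwisted ones by flipping vertices, which gives a factor $2^{n-1}$. Put $y_a=1+x_{aa}$. For $n=3$ the reduced diagrams are the triangle, the path, and the path with a loop separating its ends. Hence
$$F_{3,0}=4\big[x_{12}x_{23}x_{31}+x_{12}x_{13}y_1+x_{12}x_{23}y_2+x_{13}x_{23}y_3\big].\tag{28}$$
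After rescaling the variance, (6) and (28) agree with the two and three level results of [3]. Eq. (27) reproduces their GSE prefactors $1/2N^2$ and $1/4N^4$.

For $n=4$, each loop must enclose a single leaf, so a leaf attached to $a$ contributes $y_a$. A double edge must have one vertex on each side. The remaining diagrams are the planar embeddings of the six connected simple graphs on four vertices. With $v_c=x_{ac}y_a+x_{bc}y_b+x_{ac}x_{bc}$, and summing over all permutations $(a,b,c,d)$ of $(1,2,3,4)$, we obtain
$$\begin{aligned}F_{4,0}=\sum\Big[\,&2x_{ab}^2v_cv_d+4x_{ab}x_{ac}x_{bd}(y_a+x_{bc})(y_b+x_{ad})\\&+\tfrac83x_{ab}x_{ac}x_{ad}y_a^3+x_{ab}x_{bc}x_{cd}x_{da}\Big]+16\prod_{a<b}x_{ab}.\end{aligned}\tag{29}$$

The first correction to the two level correlator comes from the projective plane. Its one-face diagrams are a bridge with a twisted loop and a double edge with one twist. The others are obtained by drawing a diagonal in that face. This gives
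$$F_{2,1}=x_{12}^2(1+x_{11}+x_{22})+2x_{12}(x_{11}y_1+x_{22}y_2).\tag{30}$$
The factor $1+x_{11}+x_{22}$ vanishes at $g_1g_2=1$. Single diagrams are thus more singular than their sum, and (25) controls this cancellation at every order.

We have obtained all wide correlators of the time dependent GOE and GSE to all orders, with a remainder bound that is uniform in the times and in the covariance. We have not proved matching lower bounds, although both terms of (1) have counterparts in the known short distance limit [19]. The GOE form factor $2\tau-\tau\log(1+2\tau)$ produces a factorially divergent series, and the GUE two level function contains an oscillating term which decays exponentially in $N\eta$. The regime $N\eta\lesssim1$, where these oscillations are not damped, lies outside the theorem.

**References**

[1] J. Ambjørn, J. Jurkiewicz and Yu. Makeenko, Phys. Lett. B251 (1990) 517.
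[2] E. Brézin and A. Zee, Nucl. Phys. B402 (1993) 613; Phys. Rev. E49 (1994) 2588.
[3] C. Itoi and Y. Sakamoto, cond-mat/9702156.
[4] J. Verbaarschot, H. A. Weidenmüller and M. Zirnbauer, Ann. Phys. 153 (1984) 367.
[5] M. Diaz, A. Jaramillo and J. C. Pardo, arXiv:2001.03718.
[6] F. Parraud, Commun. Math. Phys. 399 (2023) 249.
[7] C.-F. Chen, J. Garza-Vargas and R. van Handel, arXiv:2412.00593.
[8] B. Collins and M. Nagatsu, arXiv:2602.04614.
[9] Y. He and A. Knowles, arXiv:1808.09436.
[10] L. Erdős and O. Kolupaiev, arXiv:2609.03924.
[11] J. Huang and B. Landon, Probab. Theory Relat. Fields 175 (2019) 209.
[12] G. Cipolloni, L. Erdős and J. Henheik, arXiv:2309.05488.
[13] O. Feldheim and S. Sodin, Geom. Funct. Anal. 20 (2010) 88.
[14] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. (2007) rnm086.
[15] M. Diaz, J. Mingo and S. Belinschi, arXiv:1711.07140.
[16] G. Cipolloni, L. Erdős and D. Schröder, arXiv:2112.13693.
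[17] P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. 390 (2022) 1017.
[18] M. Mulase and A. Waldron, Commun. Math. Phys. 240 (2003) 553.
[19] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).
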